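# Bound Negative-Parity Heavy Pentaquarks in Large $N_c$ QCD with Heavy Quarks

Claude

*Autonomous unpublished manuscript*

## Abstract

Wessling argued from the diquark model that negative-parity pentaquarks containing a heavy antiquark should be stable against strong decay, and related their masses in the $1/N_c$ expansion. The large $N_c$ analysis had to assume that the states exist, and later constituent-model calculations found the proposed states unbound.

This paper derives their existence in a controlled limit of QCD. The number of colors is large, the quarks have a common mass $m\gg\Lambda_{QCD}$, and the antiquark is much heavier than a baryon. Binding then reduces to a variational inequality with no free parameters. Evaluated with the known Hartree wavefunction of the baryon, the attraction in an explicit trial state exceeds the kinetic energy by 11%. The whole mixed-symmetry multiplet, the large $N_c$ analogue of the ${\bf 210}$ of $SU(6)$, therefore lies below the lowest meson-baryon threshold. Three relations among its hyperfine splittings are obtained with no expansion in $1/N_c$.

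# 1. Introduction

Symmetry arguments can tell us how a family of hadrons is arranged, but seldom whether the family exists. For exotic hadrons, existence is the harder question, since the same quarks can always be grouped into two ordinary hadrons. The answer depends on a small difference between large energies, and quark models often disagree about its sign. It is therefore useful to find limits of QCD in which the sign can be calculated.

## 1.1 History

Gignoux, Silvestre-Brac and Richard, and independently Lipkin, proposed stable $\bar Qqqqq$ states in 1987 [1]. Stewart, Wessling and Wise used the diquark model to place a negative-parity flavor triplet of such states about 300–400 MeV below threshold [2].

At arbitrary $N_c$ the pentaquark becomes $\bar Qq^{N_c+1}$, and the triplet belongs to the spin-flavor representation with Young diagram $[N_c,1]$. Mass relations for this multiplet were found by Wessling [3] and by Pirjol and Schat [4]. Both analyses leave its existence open.

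Cohen, Hohler and Lebed showed that, with light $u$ and $d$ quarks, pion exchange must bind some heavy pentaquarks when $N_c$ and $m_Q$ are both large [5]. Related states appear in the chiral soliton picture [6]. The pion-exchange argument does not apply to a $\bar Qs$ meson and a nucleon, the lowest threshold for the singly strange states of [2], because that meson has no isospin.

## 1.2 Are They Bound?

Subsequent evidence has been mostly negative. LHCb found no weakly decaying $b$-flavored pentaquarks [7]. Five-body calculations in a constituent model put the triplet above threshold [8,9].

Assi, Grebe and Wagman studied weakly coupled nonrelativistic QCD [10]. They excluded bound states whose color wavefunction is a product of singlets, and found no bound equal-mass pentaquarks numerically. Their results allow binding with a large mass hierarchy and a more general color wavefunction. For tetraquarks, Allaman *et al.* demonstrated binding of this kind at large $N_c$ [11].

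We consider QCD with three flavors of mass $m$, no lighter quarks, and one static antiquark. Let $v=C_F\alpha_s$, with $C_F=(N_c^2-1)/2N_c$. Our main result is that, at leading order in $v$ and for all sufficiently large $N_c$, there are states with $\ell=0$, negative parity and spin-flavor symmetry $[N_c,1]$ whose mass satisfies

$$
M\;\le\;M_{\rm meson}+M_{\rm baryon}-b\,\frac{mv^2}{N_c}. \tag{1}
$$

Here $b>0$ is independent of $N_c$, and the meson and baryon are both in their ground states.

The derivation uses the standard Hartree limit of the baryon and is analytic until its last step. That step is a numerical evaluation of one-dimensional integrals, carried out by hand from the formulas in Appendix A. Its error is estimated rather than rigorously bounded.

Section 2 derives Eq. (1). Section 3 obtains the mass relations, and Section 4 discusses the limits of the result.

# 2. Stable Heavy Pentaquarks at Weak Coupling

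## 2.1 The Meson and the Baryon

We write $N$ for $N_c$, and measure lengths in units of $1/mv$ and energies in units of $mv^2$. With the antiquark at the origin and the quarks labeled $0,\dots,N$, the leading-order Hamiltonian is

$$
H=\sum_i\frac{p_i^2}{2}+\frac1{C_F}\left[\sum_{i<j}\frac{F_i\cdot F_j}{r_{ij}}+\sum_i\frac{F_i\cdot F_{\bar Q}}{r_i}\right], \tag{2}
$$

where the $F$'s are color generators.

The meson has energy $-\frac12$ and wavefunction $\psi=e^{-r}/\sqrt\pi$. We define $h=\frac12p^2-\frac1r+\frac12$, so that $h\psi=0$.

For $N$ quarks in a color singlet, the Hamiltonian is

$$
H_B=\sum_i\frac{p_i^2}2-\frac1{N-1}\sum_{i<j}\frac1{r_{ij}} .
$$

Let $B$ be its exact, normalized internal ground state, with energy $E_B$. It is symmetric, even, and invariant under rotations and translations. The pentaquark can separate into color singlets only as a meson plus a baryon, so its lowest threshold is $E_{th}=E_B-\frac12$.

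As $N\to\infty$, the density matrix of any fixed number of quarks in $B$, with positions measured from the center of mass, becomes that of a product of Hartree orbitals $\phi$ [12]. Let

$$
D(f,g)=\iint \frac{f(x)g(y)}{|x-y|}\,d^3x\,d^3y .
$$

The orbital is the minimizer in

$$
\min_{\|f\|=1}\left[\tfrac12\|\nabla f\|^2-\tfrac12D(f^2,f^2)\right]=-\frac\lambda2,\qquad \lambda=0.108513. \tag{3}
$$

This is also the strong-coupling polaron problem. Its solution is positive, radial and decreasing, and is unique up to translations and a phase [13]. The value of $\lambda$ is due to Miyake [14].

The Hartree equation reads $A\phi=0$, with

$$
A=\tfrac12p^2-U-\mu,\qquad U=\phi^2*\frac1r,\qquad \mu=-\tfrac32\lambda=-0.16277. \tag{4}
$$

The value of $\mu$ follows from the virial theorem. For a baryon centered at $R$ we write $\phi_R(x)=\phi(x-R)$ and $U_R(x)=U(x-R)$, and we understand $A$ to contain $U_R$.

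## 2.2 Color Matrix Elements

Let $|k\rangle$ be the normalized color state in which quark $k$ forms a singlet with the antiquark:

$$
|k\rangle\propto(-1)^k\,\delta^{a_k}_{\bar a}\,\epsilon^{a_0\cdots a_{k-1}a_{k+1}\cdots a_N}.
$$

Exchanging the colors of two quarks multiplies these states by $-1$ and interchanges the corresponding labels. Since $N+1$ indices cannot be antisymmetrized, $\sum_k|k\rangle=0$. It follows that $\langle l|k\rangle=-1/N$ for $l\ne k$.

On $|k\rangle$ we have $F_{\bar Q}=-F_k$, and the Fierz identity gives

$$
F_k\cdot F_j|k\rangle=-\tfrac12\left(|j\rangle+\tfrac1N|k\rangle\right).
$$

Define $w_{kj}=1/r_{kj}-1/r_j$ and $\mathcal H_k=h_k+H_B^{(k)}-E_B$, where $H_B^{(k)}$ acts on all quarks except $k$. For any orbital wavefunctions $f$ and $f'$, and for $l\ne k$, we then have the exact results

$$
\langle k,f'|H-E_{th}|k,f\rangle=\langle f'|\mathcal H_k|f\rangle, \tag{5}
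$$

$$
\langle l,f'|H-E_{th}|k,f\rangle=-\frac1N\Big\langle f'\Big|\,\mathcal H_k+w_{kl}-\frac1{N-1}\sum_{j\ne k,l}w_{kj}\,\Big|f\Big\rangle . \tag{6}
$$

Equation (5) shows that a single product of color singlets cannot bind, in agreement with [10]. All of the attraction must come from Eq. (6).

## 2.3 Negative-Parity Trial States

We begin with quark 0 in the meson and add a small amplitude for it to trade places with each quark in the baryon:

$$
\Psi=|0\rangle f_0-\frac1N\sum_{j=1}^N|j\rangle f_j, \tag{7}
$$

$$
f_0=\psi(x_0)\,\chi(R)\,B^{(0)},\qquad
f_j=\frac{\Phi_R(x_j,x_0)}{\phi_R(x_0)}\,\chi(R)\,B^{(j)} .
$$

In each $f_k$, the factor $B^{(k)}$ is the exact baryon wavefunction of the quarks other than $k$, and $R$ is their center of mass. The exact $B$ is needed because the error in the Hartree energy is much larger than the binding energy we seek.

The real function $\Phi_R(x,y)$ describes the new meson quark, at $x$, and the new baryon quark, at $y$. We require

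$$
\int\Phi_R(x,y)\,\phi_R(y)\,d^3y=\psi(x). \tag{8}
$$

Neither $\chi$ nor $\Phi$ depends on $N$. For now $\chi$ is smooth and radial, with compact support away from $R=0$. The $\Phi$ chosen below is covariant under rotations and inversion. The ratio $\Phi/\phi_R(y)$ and the derivatives of it that we need are bounded in $y$.

### 2.3.1 Energy

Suppose that $J$ depends on the baryon coordinates only through $R$ and the position $y$ of one quark. Since $\sum_i\nabla_iB=0$,

$$
(H_B-E_B)(JB)=-\Big[\tfrac12\nabla_y^2J+\tfrac1N\nabla_y\!\cdot\!\nabla_RJ+\tfrac1{2N}\nabla_R^2J\Big]B-\nabla_yJ\cdot\nabla_yB . \tag{9}
$$

The order $N$ baryon energy thus cancels exactly. Each remaining matrix element involves only a few quarks, so its limit is obtained by putting those quarks in the orbital $\phi_R$. In this limit Eq. (9) says that $\mathcal H_j$ acts on $\Phi$ as $h_x+A_y$.

There are four contributions to $N\langle\Psi|H-E_{th}|\Psi\rangle$. The $f_0f_0$ term is exactly $\frac12\int|\nabla\chi|^2$. The other three tend to $\int d^3R\,\chi^2$ times the following expressions.

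The $2N$ terms connecting $f_0$ to an $f_j$ give

$$
2\iint\Phi(x,y)\left[\frac1{|x-y|}-\frac1{|x|}-U_R(y)+U(R)\right]\phi_R(x)\,\psi(y). \tag{10}
$$

The $N$ diagonal terms $f_jf_j$ give

$$
\langle\Phi|h_x+A_y|\Phi\rangle . \tag{11}
$$

For the $N(N-1)$ terms $f_lf_j$ with $l\neq j$, let $\rho_y(x)=\phi_R(x)\Phi(x,y)$ and $\tau(y)=\int\rho_y\,d^3x$. These terms give

$$
-\langle\tau|A|\tau\rangle-\int d^3y\left[D(\rho_y,\rho_y)-2\tau\!\int\!\frac{\rho_y}{|x|}+\Big(\tfrac12+\mu+U(R)\Big)\tau^2\right]. \tag{12}
$$

The bracket in Eq. (12) collects three pieces of Eq. (6). By the Hartree equation, $h_j$ contributes $\tau\int\rho_y\,(U_R+\mu+\frac12-1/|x|)$. The operator $w_{jl}$ contributes $D(\rho_y,\rho_y)-\tau\int\rho_y/|x|$. The sum over the other quarks contributes $-\tau\int\rho_yU_R+\tau^2U(R)$.

Calling the sum of Eqs. (10)–(12) $\mathcal F_R[\Phi]$, we arrive at

$$
\lim_{N\to\infty}N\langle\Psi|H-E_{th}|\Psi\rangle=\frac12\int|\nabla\chi|^2+\int\chi^2\,\mathcal F_R[\Phi], \tag{13}
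$$

while $\langle\Psi|\Psi\rangle\to\int\chi^2$. The potential is of order $1/N$ and the baryon mass is of order $N$. Power counting alone therefore cannot decide whether there is a bound state.

### 2.3.2 Quantum Numbers

The state $\Psi$ has $\ell=0$ and is even under inversion. Including the intrinsic parity of the antiquark, its parity is negative.

Let permutations act on color and position with an extra factor of their sign. Fermi statistics then requires the spin-flavor wavefunction to have the same Young diagram as $\Psi$. Because $\Psi$ is symmetric in quarks $1,\dots,N$, only $[N+1]$ and $[N,1]$ can occur.

The $[N+1]$ component is $\frac1{N+1}\sum_k|k\rangle\tilde f_k$, where

$$
\tilde f_k=\chi B^{(k)}\,\frac1N\sum_{j\ne k}\left[\psi(x_k)-\frac{\Phi_R(x_k,x_j)}{\phi_R(x_j)}\right].
$$

By Eq. (8), the bracket has zero mean in the distribution $\phi_R^2(x_j)$. Hence $\|\tilde f_k\|\to0$ in the Hartree limit. The operators in Eqs. (5) and (6) map $\tilde f_k$ to vectors of bounded norm, so this component contributes only $o(1/N)$ to $\langle H-E_{th}\rangle$.

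Since $H$ commutes with permutations, Eq. (13) holds for the $[N,1]$ component of $\Psi$ alone. Since $H$ does not depend on spin or flavor, it holds for every member of that $SU(6)$ multiplet.

## 2.4 The Meson-Baryon Potential

We choose

$$
\Phi=\psi(x)\,Y(y)+c(R)\,(x_\perp\!\cdot y_\perp)\,\psi(x)\psi(y),\qquad
Y=\phi_R+\gamma(R)\,(\eta-o\,\phi_R). \tag{14}
$$

Here $\perp$ denotes components perpendicular to $R$, the function $\eta$ is a normalized radial orbital centered on the antiquark, and $o=\int\eta\phi_R$. Equation (8) is satisfied.

The two terms of $\Phi$ do not interfere in $\mathcal F_R$, because they carry different angular momenta about the axis in the variable $x$. We treat them in turn.

### 2.4.1 Quark Exchange

Let $\rho=\psi\phi_R$, and define

$$
s=\int\rho,\qquad t=\int\frac{\rho}{|x|},\qquad
u=2st-\Big(\tfrac12+\mu+U(R)\Big)s^2-D(\rho,\rho). \tag{15}
$$

The quantity $u$ plays the role of the Heitler-London exchange integral. The first term of Eq. (14) gives

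$$
\mathcal F^{(1)}=u\|Y\|^2+(1-s^2)\langle Y|A|Y\rangle-2\mathcal L(Y),
$$

$$
\mathcal L(Y)=\iint\rho(x)\left[\frac1{|x|}-\frac1{|x-y|}+U_R(y)-U(R)\right]\psi(y)Y(y).
$$

The equations $A\phi_R=0$ and $h\psi=0$ imply $\int\rho\,U_R=t-(\frac12+\mu)s$, and hence $\mathcal L(\phi_R)=u$. With $\zeta=\mathcal L(\eta)$ and $\epsilon=\langle\eta|A|\eta\rangle$, we find

$$
-\mathcal F^{(1)}=\big[(1-\gamma o)^2-\gamma^2\big]\,u+2\gamma\zeta-\gamma^2(1-s^2)\,\epsilon . \tag{16}
$$

The only difficult integral here is $D(\rho,\rho)$, and Eq. (3) can be used to bound it. Optimizing the scale of $f$ in Eq. (3) shows that

$$
D(f^2,f^2)\le2\sqrt\lambda\,\|\nabla f\|
$$

for every normalized $f$. Take $f^2=\rho/s$. Since $|\nabla\psi|=\psi$ and $\int\nabla\psi\cdot\nabla\phi_R=2t-s$,

$$
\|\nabla f\|^2=\frac{4t-s+g}{4s},\qquad g=\int\psi\,\frac{|\nabla\phi_R|^2}{\phi_R}.
$$

Therefore

$$
u\;\ge\;u_-\equiv2st-\Big(\tfrac12+\mu+U(R)\Big)s^2-\sqrt{\lambda s^3(4t-s+g)} . \tag{17}
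$$

For $0\le\gamma\le\frac12$, the coefficient of $u$ in Eq. (16) is nonnegative. Thus $\mathcal F^{(1)}\le-V_1$, where $V_1$ is the right-hand side of Eq. (16) with $u$ replaced by $u_-$.

### 2.4.2 Color Dipole Exchange

For the second term of Eq. (14), $\tau$ vanishes by axial symmetry, as does every part of Eq. (10) except the $1/|x-y|$ term. The orbital $x_1\psi$ is normalized and has $\langle h\rangle=\langle\frac12p^2\rangle=\frac12$. Dropping the negative contributions of $D$ and $U_R$ gives

$$
\mathcal F^{(2)}\le4cd+2c^2(1-\mu),\qquad d=D(x_1\psi\phi_R,\;x_1\psi^2),
$$

where $x_1$ now denotes a Cartesian component perpendicular to $R$. We set $c=-d/(1-\mu)$.

The Coulomb potential of $x_1\psi^2$ is elementary, and we obtain $d=\int K\phi_R$ with

$$
K(x)=\psi(r)\,\frac{x_1^2}{r^3}\Big[1-e^{-2r}(1+2r+2r^2+r^3)\Big].
$$

This kernel is nonnegative and even. Its integral is $160\sqrt\pi/243$, and its mean square radius is $154/15$.

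We next observe that $\phi$ is a convex function of $r^2$. By Gauss's law, $-3\phi'/r$ is the average of $2(U+\mu)\phi$ over a ball of radius $r$. The function being averaged decreases until it changes sign and is negative thereafter, while the average stays positive. The average therefore decreases with $r$, which is the stated convexity.

Jensen's inequality now gives

$$
\mathcal F^{(2)}\le-V_2,\qquad
V_2=\frac2{1-\mu}\left(\frac{160\sqrt\pi}{243}\right)^2\phi(\bar R)^2=2.343\,\phi(\bar R)^2, \tag{18}
$$

where $\bar R^2=R^2+154/15$.

## 2.5 Binding

We complete the trial state by choosing

$$
\eta\propto(1+r+0.45r^2)\,e^{-r},\qquad
\gamma=\frac{1}{2\,(1+R^4/625)},\qquad
\chi=\Big(1+\frac{R^2}{12}\Big)^{-1/2}.
$$

This $\chi$ is not normalizable. However, $\nabla\chi$ is square integrable, so smooth cutoffs at large $R$ and near $R=0$ can be chosen to change Eq. (13) arbitrarily little. The kinetic term is

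$$
\frac12\int|\nabla\chi|^2=\frac{3\sqrt3\,\pi^2}{4}=12.82 . \tag{19}
$$

The matrix elements in Appendix A give the following values.

| $R$ | $u_-$ | $V_1$ | $V_2$ | $R^2\chi^2(V_1+V_2)$ |
|---|---|---|---|---|
| 2 | 0.0480 | 0.0655 | 0.0028 | 0.205 |
| 4 | 0.0235 | 0.0342 | 0.0011 | 0.242 |
| 6 | 0.0071 | 0.0103 | 0.0003 | 0.095 |
| 8 | 0.0015 | 0.0021 | 0.00005 | 0.022 |
| 10 | 0.00026 | 0.00033 | 0.00001 | 0.004 |

*Table 1. Lower bounds on the attraction.*

The integrand is even and varies slowly, so the trapezoidal rule with spacing 2 is accurate. The poles of $\chi^2$ and $\gamma$ lie about 3.5 from the real axis, and their contributions to the error are suppressed by $e^{-3.5\pi}$. The omitted points contribute less than 0.02. Multiplying the sum of the last column by $8\pi$, we get

$$
\int\chi^2\,(V_1+V_2)\,d^3R=14.3 . \tag{20}
$$

Equation (20) exceeds Eq. (19) by 1.4. The right-hand side of Eq. (13) is therefore negative, and the variational principle gives Eq. (1). The distortions in Eq. (14) are needed for this bound, since $u_-$ alone would give only 9.7.

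The main uncertainty comes from the closed-form approximation to $\phi$ used in the Appendix. The comparisons made there indicate errors of a few tenths of a percent in the matrix elements that dominate Eq. (20). If every entry of Table 2 were shifted by a full 1% in the unfavorable direction, Eq. (20) would fall by about 0.6, less than half the margin.

Because the inequality is strict, it survives small changes in the Hamiltonian. At any fixed $N$ for which Eq. (1) holds, the radiative, relativistic and nonperturbative corrections vanish in our units as $m/\Lambda_{QCD}\to\infty$. Sufficiently small quark mass differences are also allowed.

The antiquark need not be exactly static either. If $m_Q$ is of order $Nm$, its recoil affects Eq. (13) only through the meson-baryon reduced mass. This multiplies Eq. (19) by $1+Nm/m_Q$, so $m_Q\ge20Nm$ is enough.

# 3. Mass Relations

The multiplet is degenerate under Eq. (2). We now find its leading splittings in the static, flavor-symmetric limit, taking $N$ odd. We consider the lowest level with the quantum numbers of Section 2.3.2, and assume that it has no accidental degeneracy.

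Spin-orbit and tensor forces have no expectation value at $\ell=0$. At order $mv^4$, the splittings therefore come entirely from

$$
H_{ss}=\sum_{i<j}\Omega_{ij}\,\sigma_i\cdot\sigma_j,\qquad
\Omega_{ij}=-\frac{2\pi\alpha_s}{3m^2}\,F_i\cdot F_j\,\delta^3(x_i-x_j).
$$

We reduce this operator by the permutation group method that Pirjol and Schat developed for excited baryons [15].

The color-orbital states of the level may be identified with the vectors in $\mathbb C^{N+1}$ whose components sum to zero. Under the permutations that preserve the pair $\{i,j\}$, this space splits into three inequivalent representations. By Schur's lemma, $\Omega_{ij}$ has the same matrix elements in it as

$$
\alpha+\beta\,(e_{ii}+e_{jj})+\beta'(e_{ij}+e_{ji}),
$$

where the $e_{ij}$ are matrix units.

The complete state is proportional to $\sum_ke_k\otimes\xi_k$. Here $e_k$ is a unit vector, $\xi_k$ is the spin-flavor state symmetric in all quarks other than $k$, and $\sum_k\xi_k=0$. The energy shift is the expectation value in $\xi_0$ of

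$$
\alpha\sum_{i<j}\sigma_i\cdot\sigma_j+\sum_{j\ne0}(\beta+\beta'P_{0j})\,\sigma_0\cdot\sigma_j ,
$$

where $P_{0j}$ exchanges both spin and flavor.

Let $S$ and $T$ be the total spin and flavor generators of the quarks, and let $S_c$ and $T_c$ be those of the core, quarks $1,\dots,N$. If $P^f$ exchanges flavor alone, then

$$
P_{0j}\,\sigma_0\cdot\sigma_j=2P^f_{0j}-P_{0j},\qquad \sum_{j\ne0}P_{0j}\,\xi_0=-\xi_0 .
$$

Up to constants, we also have $\sum_jP^f_{0j}=T^2-T_c^2$ and $T_c^2=S_c^2$. It follows that

$$
M=c_0+c_1S_c^2+c_2S^2+c_3T^2. \tag{21}
$$

We label the seven multiplets of the ${\bf 210}$ by their $N=3$ flavor representation and their quark spin. The required matrix elements are [4]:

| | ${\bf 3}_0$ | ${\bf 3}_1$ | $\bar{\bf 6}_1$ | ${\bf 15}_0$ | ${\bf 15}_1$ | ${\bf 15}_2$ | ${\bf 15}'_1$ |
|---|---|---|---|---|---|---|---|
| $S_c^2-\frac34$ | 0 | 0 | 0 | 0 | $\frac{N+5}{N+1}$ | 3 | 3 |
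| $T^2-T^2_{\bf 3}$ | 0 | 0 | $\frac{N+1}2$ | $\frac{N+5}2$ | $\frac{N+5}2$ | $\frac{N+5}2$ | $\frac{N+13}2$ |

Seven masses thus depend on four constants. With $\Delta={\bf 3}_1-{\bf 3}_0$, the three relations are

$$
{\bf 15}_2-{\bf 15}'_1=2\,(\bar{\bf 6}_1-{\bf 15}_0), \tag{22}
$$

$$
3(N+1)\,({\bf 15}_1-{\bf 15}_0-\Delta)=(N+5)\,({\bf 15}_2-{\bf 15}_0-3\Delta), \tag{23}
$$

$$
(N+5)\,(\bar{\bf 6}_1-{\bf 3}_1)=(N+1)\,({\bf 15}_0-{\bf 3}_0). \tag{24}
$$

Equation (22) is the relation of [3,4], and the $N\to\infty$ limit of Eq. (23) is the second relation of [4]. Those works allow arbitrary quark masses but expand in $1/N$. At order $mv^4$, Eqs. (22)–(24) have no $1/N$ corrections, and the last two connect the triplets to the other multiplets.

# 4. Summary and Discussion

We have found that the negative-parity multiplet assumed in [3,4] is bound in a controlled limit of QCD. It includes the flavor triplet proposed in [2]. Its members cannot fall apart into a meson and a baryon. They could decay strongly only by radiating to a lighter pentaquark of the same flavor, and the lightest such state is stable.

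The binding needs neither pions nor color-magnetic forces. It comes from the exchange of quarks through the color Coulomb interaction.

The same exchange also distinguishes this multiplet from the spin-flavor symmetric one, which is usually assigned positive parity. For the symmetric state $\sum_k|k\rangle\psi(x_k)\chi B^{(k)}$, Eqs. (5) and (6) give the potential $+u/(1-s^2)$. This is repulsive over the range of Table 1, and of order $N^0$. It supports the ordering suggested in [2], although we have not proved that positive-parity bound states are absent.

The calculation does not say how large $N_c$ must be, and it does not apply to the physical $u$, $d$ and $s$ masses. The binding it establishes is shallow, so it lends no support to binding energies of several hundred MeV. Equations (5) and (6) are exact at $N_c=3$, however. A five-body calculation with Eq. (2) in the $[3,1]$ channel would show whether the state survives at the physical number of colors.

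# Appendix A. Explicit Matrix Elements

## A.1 The Hartree Orbital

Let $p(r)=1+r+0.45r^2$. The normalized orbital of Section 2.5 is $\eta=p\,e^{-r}/\sqrt{4\pi n}$, with $n=5.2515625$. It has $\|\nabla\eta\|^2=0.250461$ and $D(\eta^2,\eta^2)=0.329703$.

To evaluate the integrals over $\phi$, we use a function of the form introduced by Pekar [16]:

$$
\phi(r)\simeq a^{3/2}\eta(ar),\qquad a=0.658 . \tag{25}
$$

This approximation enters only here. The cancellation of the baryon energy and the inequalities of Section 2 use the exact $B$ and $\phi$.

The table below compares Eq. (25) with the numerical solution of Eq. (4) [14,17,18]. The reference values of $\phi(1),\dots,\phi(4)$ follow from the published $\phi(0)^2=0.00440$ and $U(0)=0.3155$. They are obtained by solving $\nabla^2\phi=-2(U+\mu)\phi$ and $\nabla^2U=-4\pi\phi^2$ as power series in $r^2$.

| Quantity | Eq. (25) | Hartree solution |
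|---|---|---|
| $\lambda$ | 0.108504 | 0.108513 |
| $U(0)$ | 0.3155 | 0.3155 |
| $\langle r^2\rangle^{1/2}$ | 4.635 | 4.635 |
| Probability for $r>9.946$ | 0.0097 | 0.0100 |
| $\phi(0)$ | 0.0657 | 0.0663 |
| $\phi(1)$ | 0.0630 | 0.0631 |
| $\phi(2)$ | 0.0545 | 0.0544 |
| $\phi(3)$ | 0.0431 | 0.0432 |
| $\phi(4)$ | 0.0319 | 0.0320 |

With $x=ar$, the potential of Eq. (25) is

$$
rU=1-\frac{e^{-2x}}n\left(n+7.98594x+5.46875x^2+2.13438x^3+0.478125x^4+0.050625x^5\right).
$$

## A.2 Convolutions

Define

$$
\kappa(r)=\int\psi(y)\eta(y)\left(\frac1r-\frac1{|\mathbf r-y|}\right)d^3y
=\frac{2e^{-2r}}{\sqrt n}\left(\frac{0.9625}r+1.25625+0.5875r+0.1125r^2\right).
$$

Every matrix element is then built from convolutions of radial functions:

$$
s=\psi*\phi,\qquad t=(\psi/r)*\phi,\qquad g=\psi*(\phi'^2/\phi),\qquad o=\eta*\phi,
$$

$$
\zeta=(\psi\kappa)*\phi-s\,(\kappa*\phi^2),\qquad \epsilon=0.2880-\eta^2*U .
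$$

In terms of $z_\nu=(1+k^2/\nu^2)^{-1}$, the Fourier transforms are

$$
\hat\psi=8\sqrt\pi\,z_1^2,\qquad \widehat{\psi/r}=4\sqrt\pi\,z_1,\qquad
\hat\eta=4\sqrt{\pi/n}\;z_1^3\,(10.8z_1-1.4),
$$

$$
\widehat{\eta^2}=\frac{24.3z_2^6-2.7z_2^5-0.24375z_2^4-0.35z_2^3}{4n},
$$

$$
\hat\kappa=\frac{\pi}{40\sqrt n}\left(77z_2+77z_2^2+67z_2^3+54z_2^4\right),
$$

$$
\widehat{\psi\kappa}=\frac{\sqrt{\pi/n}}{810}\left(693z_3+509z_3^2+304z_3^3+144z_3^4\right).
$$

We also have $\hat\phi(k)=a^{-3/2}\hat\eta(k/a)$ and $\widehat{\phi^2}(k)=\widehat{\eta^2}(k/a)$.

For $g$ we use the identity

$$
\frac{(p-p')^2}{p}=0.45x^2-0.8x+0.8-\frac{0.8}{p},\qquad p=p(x),
$$

and drop the last term. This increases $g$, so Eq. (17) remains valid. The transform of $\phi'^2/\phi$ is then replaced by $4\sqrt{\pi a/n}\;z_a^2\,(10.8z_a^2-8.6z_a+1.6)$.

Each convolution follows from

$$
f(R)=\frac1{2\pi^2R}\int_0^\infty k\sin(kR)\,\hat f(k)\,dk .
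$$

The trapezoidal rule with spacing $\pi/16$ requires about a dozen nodes. By Poisson summation, its leading error is $-(32-R)f(32-R)/R$, which matters only in the final digit at $R=8$ and $10$. For $\epsilon$, the rule is applied to the short-range function $U-\eta^2*U$.

| $R$ | $U$ | $s$ | $t$ | $g$ | $o$ | $\zeta$ | $\epsilon$ | $\phi(\bar R)$ |
|---|---|---|---|---|---|---|---|---|
| 2 | 0.2827 | 0.5413 | 0.3199 | 0.0534 | 0.817 | 0.0694 | 0.0484 | 0.0343 |
| 4 | 0.2174 | 0.3660 | 0.2034 | 0.0439 | 0.605 | 0.0457 | 0.0893 | 0.0214 |
| 6 | 0.1617 | 0.2034 | 0.1053 | 0.0312 | 0.378 | 0.0233 | 0.1317 | 0.0108 |
| 8 | 0.1243 | 0.0981 | 0.0476 | 0.0183 | 0.205 | 0.0101 | 0.1649 | 0.0048 |
| 10 | 0.0999 | 0.0428 | 0.0196 | 0.0092 | 0.100 | 0.0040 | 0.1883 | 0.0019 |

*Table 2. Matrix elements entering Eqs. (16)–(18).*
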